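# Splitting numbers and non-abelian signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Cimasoni–Conway–Zacharova bound on the splitting number from characters to unitary representations of the groups of the components. The improvement is unbounded. For every even s, the new bound shows that a certain two-component ribbon link has splitting number exactly s, while the old bound and all concordance-invariant bounds give 0. We also determine the splitting number of C(4,3,1,3), which those authors left open.

## 1. Known results and new results

Everything is smooth and oriented. Let $L=L_1\cup\dots\cup L_\mu$ be a coloured link with exterior $X_L$. Its splitting number $\operatorname{sp}(L)$ is the least number of crossing changes between different colours that turn it into $L_1\sqcup\dots\sqcup L_\mu$.

### Previous results

Cimasoni, Conway and Zacharova [CCZ] proved that, for all $\omega\in(S^1\setminus\{1\})^\mu$,

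$$\Big|\sigma_L(\omega)-\sum_i\sigma_{L_i}(\omega_i)\Big|+\Big|\mu-1-\eta_L(\omega)+\sum_i\eta_{L_i}(\omega_i)\Big|\le \operatorname{sp}(L).\tag{1}$$

Related inequalities were later proved for cobordisms by Conway, Nagel and Toffoli [CNT], and for the weak splitting number by Cavallo, Collari and Conway [CCC]. To my knowledge, (1) is still the best signature bound for sp. The other main lower bounds come from:

- linking numbers and Khovanov homology (Batson–Seed [BS]);
- covering links and Alexander polynomials (Cha–Friedl–Powell [CFP], Borodzik–Friedl–Powell [BFP]);
- Heegaard Floer concordance invariants (Borodzik–Gorsky [BG]);
- slice-torus concordance invariants (Cavallo–Collari [CC]).

This account of the literature is from memory.

### New results

During a splitting, each $L_i$ moves by an isotopy. So every representation of its group survives the splitting, whether abelian or not.

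Call $\alpha=(\alpha_1,\dots,\alpha_\mu)$ **admissible** if each $\alpha_i\colon\pi_1(X_{L_i})\to U(n_i)$ is a representation in which no meridian has eigenvalue 1. Let $E_i$ be the corresponding flat bundle. On $X_L$ put $E=E_1\otimes\dots\otimes E_\mu$, which has rank $N=n_1\cdots n_\mu$. Define

$$\eta(L;\alpha)=\dim H_1(X_L;E),\qquad \eta(L_i;\alpha_i)=\dim H_1(X_{L_i};E_i).$$

Any splitting sequence, minimal or not, traces out annuli in $S^3\times[0,1]$. The bundle $E$ extends over their exterior $W$ (see §3). Let $\tau(L;\alpha)=\operatorname{sign}(W;E)$ be the signature of the twisted intersection form.

**Theorem A.** *For admissible $\alpha$, the integer $\tau(L;\alpha)$ does not depend on the splitting sequence, and*

$$|\tau(L;\alpha)|+\Big|N(\mu-1)-\eta(L;\alpha)+\sum_i\frac N{n_i}\,\eta(L_i;\alpha_i)\Big|\le N\operatorname{sp}(L).\tag{2}$$

*If each $\alpha_i$ is the character sending all meridians to $\omega_i$, then (2) is exactly (1).*

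The next theorem shows that (2) computes splitting numbers that the invariants in (1) cannot detect.

**Theorem B.** *Let $\mu\ge2$, and suppose $\pi_1(X_{L_1})$ is non-abelian (for example, $L_1$ is a non-trivial knot). Let $s\ge\operatorname{sp}(L)$ with $s\equiv\operatorname{sp}(L)\pmod 2$. Then there is a coloured link $L'$ such that:*

*(a) each $L_i'$ is isotopic to $L_i$, and $\sigma_{L'}=\sigma_L$ and $\eta_{L'}=\eta_L$ on all of $(S^1\setminus\{1\})^\mu$;*

*(b) $\operatorname{sp}(L')=s$, and (2) is an equality for $L'$ and some admissible $\alpha$.*

*Suppose moreover that $L$ is obtained from a link $J$ by tying a square knot in a component of colour 1, and that $s\ge\operatorname{sp}(J)$. Then we can also arrange that:*

*(c) $L'$ is concordant to $J$, and $N=2$.*

Taking $J$ to be the two-component unlink gives the following.

**Corollary.** *For every even $s\ge2$ there is a ribbon link, with components a square knot and an unknot, for which the left side of (1) vanishes identically and (2) gives the exact value $\operatorname{sp}=s$.*

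On these links every concordance-invariant lower bound is trivial, including those of [BG] and [CC]. The linking number bound and the Alexander polynomial obstruction give at most 2. I make no comparison with the Khovanov bound of [BS].

If every $L_i$ is an unknot, each $\alpha_i$ is a sum of characters, and (2) gives nothing beyond (1). The example left open at the end of [CCZ], the link $C(4,3,1,3)$, is of this kind, and (1) gives only $\operatorname{sp}\ge2$ for it. We settle it by a separate argument.

**Theorem C.** *For every odd $k\ge3$, the two-bridge link $C(4,k,1,3)$ has splitting number 4.*

### Credit for methods

The four-dimensional approach to abelian signatures is developed in [CF, V, CNT], and its relevance to (1) is noted in [CCZ]. The use of ρ-invariants for links goes back to Levine [L]. The pairing of double points in §4 adapts the treatment of plumbed manifolds in [CNT]. The construction in §5 is modelled on the classical realisation of Alexander polynomials by clasping a surgery curve with itself. Section 6 uses the method of Cochran–Lickorish, Owens and Nagel–Owens (see [NO]), with an extra parity constraint specific to splitting.

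## 2. Standard tools

All flat bundles are unitary. We use twisted Poincaré duality and the following facts.

**(F1)** A circle whose holonomy has no eigenvalue 1 has zero twisted homology. Hence so does any circle bundle with such fibres.

**(F2) Novikov–Wall additivity** ([W]; see [CNT] for twisted coefficients). Suppose two compact 4-manifolds with flat bundles are glued along a 3-manifold $M$ in their boundaries. If $H_1(\partial M;E)=0$, their twisted signatures add. Indeed, Wall's correction term is a Maslov index in this vector space.

**(F3) The ρ-invariant** [APS]. A closed 3-manifold $M$ with a flat bundle $E$ has a real invariant $\rho(M,E)$, additive under disjoint union. If $E$ is a flat bundle on a compact 4-manifold $Y$, then
$$\rho(\partial Y,E)=\operatorname{rank}(E)\operatorname{sign}(Y)-\operatorname{sign}(Y;E).$$
The invariant is continuous along smooth families of flat bundles with zero twisted homology.

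**(F4) Abelian signatures** ([CF, V]; see [CNT, §3] for all $\omega$). One has $\eta_L(\omega)=\dim H_1(X_L;\mathbb C_\omega)$. If the $L_i$ bound embedded surfaces in $B^4$ that meet in transverse double points, then $\sigma_L(\omega)$ is the $\mathbb C_\omega$-twisted signature of their exterior.

**Lemma 1.** *Let $F$ be a closed surface. Let $E$ be a flat bundle on $F\times S^1$ whose holonomy around $S^1$ has no eigenvalue 1. Then $\rho(F\times S^1,E)=0$.*

*Proof.* The circle is central in the fundamental group. Decomposing into its eigenspaces, we may assume $E=D\boxtimes\mathbb C_\lambda$, with $D$ flat on $F$ and $\lambda\ne1$. By (F1) and continuity, we may assume that $\lambda$ has finite order $q$.

Then $q$ copies of $(F\times S^1,E)$ bound $(F\times S,D\boxtimes\mathbb C_\lambda)$, where $S$ is a sphere with $q$ holes. The ordinary signature of $F\times S$ is zero.

The twisted second homology is $H_1(F;D)\otimes H_1(S;\mathbb C_\lambda)$. Its form is, up to sign, the tensor product of the two skew-Hermitian intersection forms. The first factor has signature zero by the index theorem, since $D$ is a flat unitary bundle on a closed surface. So the twisted signature also vanishes, and (F3) gives $q\rho=0$. ∎

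## 3. The form of a splitting sequence

Read a splitting sequence of length $s$ backwards, as a movie from a split link $L^0$ at time 0 to $L$ at time 1. Let $A_i\subset S^3\times[0,1]$ be the trace of colour $i$. The $A_i$ are unions of embedded annuli, and they meet each other in $s$ transverse double points in total. Let $W$ be the exterior of their union, with ends $X_0=X_{L^0}$ and $X_1=X_L$.

By isotopy extension, the complement of $A_i$ alone is diffeomorphic to $(S^3\setminus L_i)\times[0,1]$. So $E_i$ extends uniquely over it, and $E=\bigotimes E_i$ extends over $W$. In particular, admissible data can be specified at either end of the movie. In this section all homology has coefficients in $E$.

A meridian of colour $i$ acts only on the factor $E_i$, so it has no eigenvalue 1 on $E$. The part of $\partial W$ outside $X_0\cup X_1$ consists of circle bundles with meridional fibres, glued along tori. By (F1) and Mayer–Vietoris, this part and its boundary tori are acyclic.

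### The split end

Cut $X_0$ along $\mu$ spheres, each enclosing one colour. Inside the $i$-th sphere, $E\cong E_i^{\oplus N/n_i}$ and $H_0=0$. Outside all the spheres, $E$ is trivial. Mayer–Vietoris gives

$$0\to\bigoplus_i H_1(X_{L_i};E_i)^{\oplus N/n_i}\to H_1(X_0)\to\mathbb C^{N\mu}\to\mathbb C^N\to0.$$

Therefore

$$\dim H_1(X_0)=N(\mu-1)+\sum_i\frac N{n_i}\eta(L_i;\alpha_i).\tag{3}$$

### A crossing change

A crossing change takes place in a ball $B$. Before the change, the exterior of the two strands in $B$ is a genus two handlebody $H$. Its fundamental group is freely generated by meridians $x,y$.

The exterior $T$ of the trace in $B\times[0,1]$ is the exterior of two transverse coordinate discs in a 4-ball. Hence
$$(T,H)\simeq(S^1\times S^1,\ S^1\vee S^1).$$
Up to homotopy, the crossing change therefore attaches one 2-cell along $[x,y]$.

The same holds with time reversed. So for $e=0,1$, the homology $H_*(W,X_e)$ is concentrated in degree 2 and has dimension $Ns$.

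### The form

Let $d\colon H_2(W,X_0)\to H_1(X_0)$ be the boundary map. Put $Z=\ker d$ and $r=\operatorname{rank}d$. Then $Z=H_2(W)/\operatorname{im}H_2(X_0)$. The intersection form of $W$ descends to a Hermitian form $Q$ on $Z$, with $\operatorname{sign}Q=\operatorname{sign}(W;E)$. Let $\nu$ be the nullity of $Q$.

**Lemma 2.** *We have $\dim H_1(X_1)-\dim H_1(X_0)=\nu-r$. Consequently*
$$|\operatorname{sign}(W;E)|+|\dim H_1(X_1)-\dim H_1(X_0)|\le Ns,$$
*with equality if $Q$ is definite.*

*Proof.* Let $I_e$ be the image of $H_2(X_e)$ in $H_2(W)$. Comparing the two exact sequences
$$0\to I_e\to H_2(W)\to H_2(W,X_e)\to H_1(X_e)\to H_1(W)\to0$$
gives
$$\dim H_1(X_1)-\dim H_1(X_0)=\dim I_1-\dim I_0.$$

The radical of the form on $H_2(W)$ is the image of $H_2(\partial W)=H_2(X_0)\oplus H_2(X_1)$. Thus
$$\nu=\dim(I_0+I_1)-\dim I_0.$$

Since the rest of $\partial W$ is acyclic, duality identifies $H_2(X_0)\to H_2(W,X_1)$ with the coboundary $H^1(X_0)\to H^2(W,X_0)$. This is the adjoint of $d$, so it has rank $r$. Thus
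$$r=\dim(I_0+I_1)-\dim I_1.$$
Subtracting proves the first claim.

Finally, $|\operatorname{sign}Q|\le Ns-r-\nu$ and $|\nu-r|\le\nu+r$. Both are equalities when $Q$ is definite. ∎

## 4. Proof of Theorem A

The main point is that $\tau$ is well defined. Suppose two splitting sequences give signatures $\tau$ and $\tau'$. Glue one movie to the reverse of the other along $L$. This gives a movie in $C=S^3\times[-1,1]$ between two split links, whose traces we again call $A_i$. By (F2), its exterior has twisted signature $\tau-\tau'$.

**Step 1: closing up.** At each end of $C$, choose disjoint balls $B_i^\pm$ containing the respective colours. For each $i$, let $C_i$ be an oppositely oriented copy of $C$ containing only $A_i$. Glue $C_i$ to $C$ by the identity on $B_i^+$ and $B_i^-$. The resulting manifold is bounded by two 3-spheres, which we cap with 4-balls.

We obtain a closed manifold $\Omega$ with $H_2(\Omega;\mathbb Z)=0$. The annulus of each component $K$ of $L$ has been doubled to a torus $F_K\subset\Omega$. Since $H_2(\Omega;\mathbb Z)=0$, these tori have trivial normal bundles and zero algebraic intersection numbers. Let $Y$ be their exterior.

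On $C_i\setminus A_i$ use the bundle $E_i^{\oplus N/n_i}$. It matches $E$ on the gluing regions, because $E_j$ is trivial on $B_i^\pm$ for $j\neq i$. The resulting flat bundle extends over the two caps, so $E$ extends over $Y$.

The exterior of $A_i$ in $C_i$ is a product, so its twisted signature is zero. By (F2),
$$\operatorname{sign}(Y;E)=\tau-\tau'.$$

**Step 2: pairing the double points.** For each pair of components $K,K'$, group the points of $F_K\cap F_{K'}$ into pairs $p,q$ of opposite sign. Let $i$ and $j$ be the colours of $K$ and $K'$.

The point $p$ determines a torus $T_p\subset\partial Y$, the product of the oriented meridians $m_K$ and $m_{K'}$. On this torus:

- $E_i$ is pulled back from $m_K$, with holonomy conjugate to $\alpha_i(m_K)$;
- $E_j$ is pulled back from $m_{K'}$, with holonomy conjugate to $\alpha_j(m_{K'})$;
- all other factors are trivial.

The same description holds at $q$. Taking the tensor product of isomorphisms of the factors gives $E|_{T_p}\cong E|_{T_q}$.

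Choose collars $T_p\times[-1,1]$ and $T_q\times[-1,1]$ in $\partial Y$, both running from the $K$ side to the $K'$ side. Attach $T^2\times[-1,1]\times[0,1]$ along them, matching the meridians. Since $p$ and $q$ have opposite signs, the orientation extends. By the preceding paragraph, so does $E$.

Do this for every pair, and call the result $Y'$. The added pieces are acyclic, so (F2) gives
$$\operatorname{sign}(Y';E)=\tau-\tau'.$$

Trivialise the normal bundle of each $F_K$ compatibly with the product charts at the double points. The gluings respect these trivialisations. Hence
$$\partial Y'=\bigsqcup_K\widehat F_K\times S^1,$$
where $\widehat F_K$ is $F_K$ with a tube added for each pair of double points on it, and $S^1$ is the meridian. Lemma 1 gives $\rho(\partial Y',E)=0$.

**Step 3: the ordinary signature.** The group $H_2(Y',Y;\mathbb Z)$ is generated by the annuli $m_K\times[0,1]$ and $m_{K'}\times[0,1]$ in the added pieces. Each is the image of a torus in $\partial Y'$, namely the meridian times a loop passing once through the corresponding tube.

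So $H_2(Y';\mathbb Z)$ is generated by classes from $\partial Y'$ and classes from $Y$. The former lie in the radical of the intersection form. The latter pair trivially with each other, because $Y\subset\Omega$ and $H_2(\Omega;\mathbb Z)=0$. Hence $\operatorname{sign}(Y')=0$, and (F3) gives $\tau=\tau'$.

**The inequality.** We may now compute $\tau$ from a minimal splitting sequence. Lemma 2 and (3) then give (2).

**The abelian case.** Cap the split end of the movie with a 4-ball containing pushed-in Seifert surfaces of the $L_i^0$. By (F2), (F4) and additivity of $\sigma$ under split union,
$$\tau(L;\omega)=\sigma_L(\omega)-\sum_i\sigma_{L_i}(\omega_i).\tag{4}$$
The nullities agree by (F4). So (2) reduces to (1). ∎

## 5. Proof of Theorem B

Add cancelling pairs of crossing changes to obtain a splitting sequence of length $s$. By the usual general position argument, the changes can be made simultaneously. Thus $L$ is obtained from $L^0$ by crossing changes in disjoint balls $B_1,\dots,B_s$. Each $B_j$ is a thin neighbourhood of a framed arc $a_j$ joining strands of different colours.

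We will re-route these arcs so that $Q$ is unchanged for characters, but becomes definite for one non-abelian representation.

### 5.1. A formula for Q

Fix any admissible data on $L^0$. Let $H_j\subset T_j$ be the local pieces of §3. Choose singular discs $\Delta_j,\Delta_j^+$ in $T_j$, in general position, both representing the relative 2-cell. Arrange that their boundaries $c_j,c_j^+\subset H_j$ are disjoint, and that they run through the tube around $a_j$ as distinct push-offs of $a_j$ along its framing.

An element $u\in H_2(W,X_0;E)$ is a tuple $(u_j)$, with $u_j$ in the fibre of $E$ at the midpoint $p_j$ of $a_j$. Its boundary is represented by either of the twisted cycles
$$z(u)=\sum_j c_j\otimes u_j,\qquad z^+(u)=\sum_j c_j^+\otimes u_j.$$

Disjoint null-homologous twisted 1-cycles in $X_0$ have a linking number. It is obtained by intersecting one cycle with a 2-chain bounded by the other.

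For $u,v\in Z$, close up $\sum\Delta_j\otimes u_j$ and $\sum\Delta_j^+\otimes v_j$ with such 2-chains, placed at different levels of a collar of $X_0$. With the appropriate sign convention for lk, this gives
$$Q(u,v)=\sum_j(\Delta_j\otimes u_j)\cdot(\Delta_j^+\otimes v_j)+\operatorname{lk}\big(z(u),z^+(v)\big).\tag{5}$$

Let $f_j(u)$ be the signed sum of the coefficients of the strands of $z(u)$ crossing the tube at $p_j$. Write $x_j,y_j$ for the holonomies of the meridians at the two ends of $a_j$. They commute, since they act on different tensor factors. Following the commutator $c_j$ once around gives
$$f_j(u)=\pm(u_j-x_ju_j+x_jy_ju_j-y_ju_j)=\pm(1-x_j)(1-y_j)u_j.$$
The cycle $z^+(u)$ gives the same sum. By admissibility,
$$f_j(u)=0\iff u_j=0.\tag{6}$$

### 5.2. Re-routing the arcs

Choose finitely many disjoint solid tori $V_l\subset X_0$ missing the balls $B_j$. In each, take a Whitehead curve $w_l$, that is, a Whitehead double of the core. Frame it with ordinary self-linking number zero.

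Band-sum each $w_l$ into one of the framed arcs, say $a_{j(l)}$, using disjoint bands. Let $g_l\in\pi_1(X_0,p_{j(l)})$ be the class of the core of $V_l$, based along the band. Any finite list of classes can be realised in this way. We also write $g_l$ for the holonomy.

Perform the same local crossing changes along the new framed arcs. This gives a link $L'$ with $\operatorname{sp}(L')\le s$. Each $L_i'$ is isotopic to $L_i^0$, and hence to $L_i$.

Each $w_l$ is null-homotopic in $V_l$, so the new arcs are homotopic to the old ones. Therefore $d$, $Z$ and $r$ are unchanged. Let $Q'$ be the new form on $Z$.

**Lemma 3.** *For a suitable choice of the signs of the Whitehead clasps, and for all admissible data,*
$$Q'(u,u)=Q(u,u)+\sum_l\big\|(1-g_l)f_{j(l)}(u)\big\|^2.\tag{7}$$

*Proof.* The first term of (5) is computed inside the local pieces, so it does not change.

In the second term, each strand along $a_{j(l)}$ is band-summed with its own parallel copy of $w_l$. The parallel bands used for $z$ are disjoint from all the curves and bands used for $z^+$, and conversely. So, when computing the linking number, we may replace each band sum by the sum of the cycles.

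Every copy of $w_l$ bounds a twisted chain inside $V_l$. It therefore has zero linking number with the old cycles, and with the curves in the other solid tori. Summing over strands, the change in (5) is
$$\sum_l\operatorname{lk}\big(w_l\otimes f_{j(l)}(u),\ w_l^+\otimes f_{j(l)}(u)\big),$$
where $w_l^+$ is the framed push-off.

In the universal cover of $V_l$, the lifts of $w_l$ form a chain. Each lift links its two neighbours with the same linking number $-\varepsilon$, and links no other lift. Here $\varepsilon=\pm1$ is determined by the clasp. The ordinary self-linking number is zero, so each lift links its own push-off $2\varepsilon$ times. Hence
$$\operatorname{lk}(w_l\otimes f,w_l^+\otimes f)=\varepsilon\langle(2-g_l-g_l^{-1})f,f\rangle=\varepsilon\|(1-g_l)f\|^2.$$
Choose the clasps so that $\varepsilon=1$. ∎

### 5.3. Proof of (a) and (b)

We take every $g_l$ in the commutator subgroup of $\pi_1(X_0)$. For a character $\omega$, formula (7) then gives $Q'=Q$. By (4) and Lemma 2, $\sigma_{L'}(\omega)=\sigma_L(\omega)$ and $\eta_{L'}(\omega)=\eta_L(\omega)$. This proves (a).

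Link groups are residually finite [H]. So $G=\pi_1(X_{L_1})$ has a non-abelian finite quotient, and hence an irreducible unitary representation $\beta$ with finite image and dimension at least 2. The vectors fixed by $[G,G]$ form an invariant subspace. It is a proper subspace, since $\beta$ has non-abelian image, so it is zero.

Multiply $\beta$ by the character sending every meridian to a fixed $\zeta\in S^1$ of infinite order. Call the result $\alpha_1$. For $i>1$, let $\alpha_i$ send every meridian to $-1$. Then $\alpha$ is admissible.

At each $p_j$, choose finitely many elements of the commutator subgroup whose holonomies have no common non-zero fixed vector. Use each of them $m$ times in §5.2. By (6) and (7),
$$Q'=Q+mP,$$
where $P$ is positive definite on $Z$ and does not depend on $m$.

For large $m$, the form $Q'$ is positive definite. By Lemma 2, the left side of (2) for $L'$ then equals $Ns$. Theorem A gives $\operatorname{sp}(L')\ge s$, which proves (b).

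### 5.4. Proof of (c)

The numbers $\operatorname{sp}(J)$ and $\operatorname{sp}(L)$ have the same parity, that of the total linking number between different colours. So we may start with a system of $s$ arcs producing $J$ from a split link. Tie the square knot $R$ in a small ball away from the $B_j$. The same arcs now produce $L$.

The knot $R$ has a ribbon band such that cutting it gives a two-component unlink. Let $\gamma$ be a small circle around this band. It is null-homologous, because the edges of the band are oppositely oriented.

**The representation.** The knot $R$ has 27 Fox 3-colourings. Those that give the same colour to both edges of the band at $\gamma$ inject into the colourings of the unlink, of which there are only 9. So some colouring gives the two edges different colours.

Extend this colouring by a constant colour over the rest of $L_1$. We obtain a homomorphism $\pi_1(X_{L_1})\to S_3$ that sends meridians to transpositions and $\gamma$ to a 3-cycle.

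Let $\alpha_1$ be the resulting two-dimensional irreducible representation, multiplied by the character sending meridians to $\sqrt{-1}$. Meridians have eigenvalues $\pm\sqrt{-1}$, and $\gamma$ has the two primitive cube roots of unity as eigenvalues. For $i>1$, let $\alpha_i=-1$ as before. Then $\alpha$ is admissible and $N=2$.

**The link.** Thicken the small disc bounded by $\gamma$ to a cylinder around a short piece of the ribbon band, and take $ms$ disjoint slices of this cylinder. In each slice, put an untwisted Whitehead double of a parallel copy of $\gamma$. Join $m$ of these curves to each arc $a_j$.

Choose each joining band to stay outside the cylinder until it enters its own slice, where it goes straight to an outermost point of the Whitehead curve. The untwisted double of an unknot is unknotted. So, ignoring the link, the new arc is unknotted and zero-framed inside each slice.

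Every $g_l$ is conjugate to $\gamma^{\pm1}$, so it is null-homologous and $1-g_l$ is invertible. As in §5.3, statements (a) and (b) hold for large $m$.

**The concordance.** Perform the saddle move on $L'$ that cuts the ribbon band, and retract the two cut ends out of the cylinder. The slices now contain only the unknotted, zero-framed pieces of the new arcs. These pieces can be straightened and pulled back along the joining bands, which restores the original framed arcs.

So this saddle move turns $L'$ into the same link as it turns $L$ into, namely the split union of $J$ and an unknot. Capping off that unknot gives a concordance from $L'$ to $J$. This proves (c). ∎

If $J$ is the two-component unlink, the saddle move turns $L'$ into the three-component unlink, so $L'$ is ribbon. In this case $L$ is split, so by (a) the left side of (1) vanishes identically for $L'$. This proves the Corollary.

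## 6. Proof of Theorem C

**Lemma 4.** *Let $L$ have two unknotted components, non-zero determinant and splitting number 2. Then its double branched cover, with one of its orientations, bounds a positive definite 4-manifold $M$ such that:*

- *$H_1(M;\mathbb Z)$ has odd order;*
- *$H_2(M;\mathbb Z)$ has a basis $m_1,m_2,v$ with $m_i\cdot m_j=2\delta_{ij}$.*

*Proof.* The link is obtained from the unlink by crossing changes along two arcs, each joining the two components. By the Montesinos trick, its double branched cover is obtained from $S^1\times S^2$ by surgery on the preimages $k_1,k_2$ of the arcs, with coefficients $r_1,r_2\in\mathbb Z+\frac12$.

Each arc meets a splitting sphere of the unlink an odd number of times. So $k_j$ meets one lift of that sphere an odd number of times. Hence $[k_j]\in H_1(S^1\times S^2)=\mathbb Z$ is odd.

Fix $\epsilon=\pm1$. By a reverse slam dunk, the surgery is equivalent to integral surgery on each $k_j$ with framing $r_j+\epsilon/2$, together with a meridian $m_j$ of $k_j$ with framing $2\epsilon$. Attach these four 2-handles to $S^1\times B^3$ to get $M_\epsilon$.

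The group $H_1(M_\epsilon)$ has odd order. The group $H_2(M_\epsilon)$ has basis $m_1,m_2,v=t_1k_1+t_2k_2$, where $(t_1,t_2)$ generates the relations between $[k_1]$ and $[k_2]$. We have $m_i\cdot m_j=2\epsilon\delta_{ij}$.

The rational projection of $v$ orthogonal to $m_1,m_2$ has square
$$t_1^2r_1+t_2^2r_2+2t_1t_2\operatorname{lk}(k_1,k_2),$$
computed in a fixed surgery diagram. This number does not depend on $\epsilon$. It is non-zero because $\partial M_\epsilon$ is a rational homology sphere. Take $\epsilon$ to be its sign. Then $M_\epsilon$ is definite, and we reverse its orientation if necessary. ∎

Now let $L=C(4,k,1,3)$, and put $b=k+1$, an even integer at least 4. The fraction of $L$ is
$$\frac{16b}{4b-1}=4+\cfrac1{b-\frac14},$$
so $L=C(4,b,-4)$. In this diagram, the crossings between different components are those in the two outer twist regions. Changing two in each region gives the unlink. The linking number is 0 and the determinant is $16b\ne0$. Hence $\operatorname{sp}(L)\in\{2,4\}$.

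Suppose $\operatorname{sp}(L)=2$, and take $M$ from Lemma 4. The lens space $-\partial M$ bounds a simply connected, positive definite linear plumbing $\Pi$. Depending on the orientation, its weights are given by the negative continued fraction of $16b/(4b-1)$ or of $16b/(12b+1)$. These are
$$(5,\underbrace{2,\dots,2}_{b-2},3,2,2)\qquad\text{and}\qquad(2,2,2,b+1,4).$$

Let $v_1,\dots,v_n$ be the vertex classes of $\Pi$. Donaldson's theorem [D] says that a closed, smooth, positive definite 4-manifold has diagonalisable intersection form. So $H_2(M\cup\Pi)/\text{torsion}$ is the standard lattice $\mathbb Z^{n+3}$, with orthonormal basis $e_1,\dots,e_{n+3}$.

Both $H^1(M;\mathbb F_2)$ and $H^1(\Pi;\mathbb F_2)$ vanish. Hence $M\cup\Pi$ has no 2-torsion in its homology. By excision and duality, $H_2(M;\mathbb F_2)$ and $H_2(\Pi;\mathbb F_2)$ each inject into $H_2(M\cup\Pi;\mathbb F_2)$. Therefore:

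(∗) *The $v_i$ are linearly independent modulo 2, and so are $m_1,m_2$.*

Two orthogonal vectors of square 2 in $\mathbb Z^{n+3}$ have equal or disjoint supports. By (∗), we may assume $m_1=e_n-e_{n+1}$ and $m_2=e_{n+2}-e_{n+3}$. All the $v_i$ then lie in
$$\langle m_1,m_2\rangle^\perp=\mathbb Z^{n-1}\oplus\mathbb Zh_1\oplus\mathbb Zh_2,\qquad h_1=e_n+e_{n+1},\quad h_2=e_{n+2}+e_{n+3}.$$

A vertex of weight 2 pairs oddly with a neighbour, so it is not $\pm h_1$ or $\pm h_2$. It therefore has the form $\pm e_i\pm e_j$ in $\mathbb Z^{n-1}$. Adjacent vertices of weight 2 share exactly one index. By (∗), non-adjacent ones have disjoint supports. So a chain of $t$ vertices of weight 2 uses $t+1$ indices, and different maximal chains use disjoint sets of indices.

*First plumbing.* Here $n=b+2$. The two chains need $(b-1)+3=b+2$ indices, but only $n-1=b+1$ are available. This is a contradiction.

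*Second plumbing.* Here $n=5$. After changing signs and reordering the basis,
$$v_1=e_1-e_2,\qquad v_2=e_2-e_3,\qquad v_3=e_3-e_4.$$
The vector $v_5$ is orthogonal to these three, so
$$v_5=c(e_1+e_2+e_3+e_4)+c_1h_1+c_2h_2.$$
Since $v_4\cdot v_5$ is odd, $c\ne0$. Since $v_5^2=4$, it follows that $v_5=\pm(e_1+e_2+e_3+e_4)$. Then $v_5\equiv v_1+v_3\pmod 2$, contradicting (∗).

Hence $\operatorname{sp}(L)=4$. ∎
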